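# Flat Hermitian bundles on a Riemann surface

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A *flat Hermitian bundle of signature* $(p,q)$ on a Riemann surface is a complex vector bundle with a flat connection and a parallel nondegenerate Hermitian form having $p$ positive and $q$ negative squares. It amounts to a representation of the fundamental group in $U(p,q)$. The connection makes it a holomorphic vector bundle.

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$. If $q=0$, no holomorphic subbundle of such a bundle on $X$ has positive degree [NS]. If $q>0$ this fails, and the general bounds known to us depend either on the rank $p+q$ [W] or on the representation [EKMZ]. One is led to ask whether $q$ alone controls the instability.

We prove [Theorem 3.1] that it does. Every holomorphic subbundle has degree at most $\frac83q(q+1)(2q+1)(g-1)$, whatever $p$ and the representation may be. The degree $q(q+1)(g-1)$ occurs, and we do not determine the exact order of growth in $q$.

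For $q=1$ and subbundles of rank one we find the exact bound, which is $2g-2$. The bundles attaining it are those which come from projective structures with real monodromy [Theorem 4.1].

Section 5 concerns the conjecture of Etingof, Frenkel and Kazhdan that a real oper has monodromy in the split real form [EFK1]. We do not prove this conjecture. We show that in type $D_n$ the real rank is at least a constant times $n^{2/3}$, and that in type $E_7$ only one nonsplit form remains possible.

## 2 Triangular form of the Higgs field

Let $K$ be the canonical bundle of $X$, and let $(V,D)$ be a flat vector bundle on $X$. A positive definite metric $h$ on $V$, not necessarily parallel, gives a decomposition $D=\nabla+\Phi+\Phi^*$. Here $\nabla$ is a unitary connection and $\Phi$ is a $(1,0)$-form with values in ${\rm End}\,V$. The metric is *harmonic* if $\nabla^{0,1}\Phi=0$. In that case the curvature of $\nabla$ satisfies Hitchin's equation [H]
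$$
R_\nabla+[\Phi,\Phi^*]=0. \tag{2.1}
$$
We write $E$ for the holomorphic bundle $(V,\nabla^{0,1})$. It must be distinguished from $(V,D^{0,1})$, whose subbundles we wish to bound.

For a matrix $A$ put $|A|^2={\rm tr}\,AA^*$. For a form locally equal to $A\,dz$ or $A\,d\bar z$, the squared norm $\|\cdot\|^2$ is the integral of $|A|^2\,i\,dz\wedge d\bar z$.

The norm of $\Phi$ can be arbitrarily large. The next theorem says that all but a bounded part of $\Phi$ is diagonal.

**Theorem 2.2.** *Let $h$ be harmonic, and let $r$ be the generic rank of $\Phi$. There are a ramified covering $\varpi:Y\to X$, of some degree $N$, holomorphic one-forms $\lambda_0,\dots,\lambda_r$ on $Y$, and a smooth orthogonal decomposition $\varpi^*V=G_0\oplus\cdots\oplus G_r$, with some summands possibly zero, having the following properties.*

*(a) The pullbacks of $\nabla$ and $\Phi$ are*
$$
\nabla=\nabla_0+b-b^*,\qquad \Phi=\lambda+\phi .
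$$
*Here $\nabla_0$ is a unitary connection preserving each $G_k$, and $\lambda$ acts on $G_k$ as the scalar $\lambda_k$. The $(0,1)$-form $b$ and the $(1,0)$-form $\phi$ are strictly upper triangular.*

*(b)* $\displaystyle\ \|b\|^2+\|\phi\|^2\leq 2\pi N(2g-2)\binom{r+2}{3}.$

We shall use the Chern–Weil formula for subbundles which need not be holomorphic.

**Lemma 2.3.** *Let $\nabla'$ be a unitary connection on a bundle over a compact Riemann surface. Let $S$ be a smooth subbundle with orthogonal projection $\Pi$, and put $\sigma=(1-\Pi)\circ\nabla'\circ\Pi$. Then*
$$
2\pi\deg S=\int i\,{\rm tr}(\Pi R_{\nabla'})+\|\sigma^{0,1}\|^2-\|\sigma^{1,0}\|^2 .
$$

**Proof.** The connection $\Pi\circ\nabla'$ on $S$ has curvature $\Pi R_{\nabla'}\Pi+\sigma^*\wedge\sigma$. Take the trace and integrate. $\Box$

In particular, let $S$ be a holomorphic subbundle of $E$ preserved by $\Phi$. Taking $\nabla'=\nabla$ and using (2.1), we obtain the usual formula
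$$
-2\pi\deg S=\|\Pi\Phi(1-\Pi)\|^2+\|\sigma^{1,0}\|^2\ \geq\ 0. \tag{2.4}
$$
Equation (2.1) is preserved by ramified coverings, so (2.4) also holds on any such covering.

*Proof of part (a) of Theorem 2.2.* Choose $Y$ so that the characteristic polynomial of $\Phi$ splits over its function field. The coefficients of this polynomial are holomorphic. Its roots are therefore holomorphic sections of $\varpi^*K$, and in particular holomorphic one-forms on $Y$.

Put $\lambda_0=0$. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues, with multiplicity, of $\Phi$ acting on its own image at the generic point. Define
$$
P_k=\prod_{a=0}^{k-1}(\Phi-\lambda_a)\ :\ \varpi^*E\longrightarrow\varpi^*E\otimes\varpi^*K^k,\qquad 0\leq k\leq r+1 .
$$
For $k\geq 1$, the image of $\Phi$ contains, at the generic point, an invariant subspace of dimension $k-1$ with eigenvalues $\lambda_1,\dots,\lambda_{k-1}$. This subspace is killed by $\prod_{a=1}^{k-1}(\Phi-\lambda_a)$. Hence
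$$
{\rm rank}\,P_k\leq r+1-k\qquad (1\leq k\leq r+1). \tag{2.5}
$$

The kernel sheaves $E_k=\ker P_k$ form a filtration
$$
0=E_0\subset E_1\subset\cdots\subset E_{r+1}=\varpi^*E
$$
by holomorphic subbundles, and $\Phi-\lambda_k$ carries $E_{k+1}$ into $E_k\otimes\varpi^*K$. Let $G_k$ be the orthogonal complement of $E_k$ in $E_{k+1}$. Both $\nabla^{0,1}$ and $\Phi$ are upper triangular for this decomposition, and the diagonal part of $\Phi$ is $\lambda$. Since $\nabla$ is unitary, (a) follows. $\Box$

*Proof of part (b) of Theorem 2.2.* Let $I_k\subset\varpi^*E$ be the subbundle such that $I_k\otimes\varpi^*K^k$ is the saturation of the image of $P_k$. It is preserved by $\Phi$, so $\deg I_k\leq0$ by (2.4). The map
$$
\varpi^*E/E_k\longrightarrow I_k\otimes\varpi^*K^k
$$
is generically an isomorphism, and $\deg E=0$. By (2.5),
$$
-\deg E_k\leq k(r+1-k)\,N(2g-2). \tag{2.6}
$$

Denote by $b_{jl}$ and $\phi_{jl}$ the blocks going from $G_l$ to $G_j$. Formula (2.4) for $E_k$ reads
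$$
-2\pi\deg E_k=\sum_{j<k\leq l}\left(\|b_{jl}\|^2+\|\phi_{jl}\|^2\right).
$$
Sum this over $k=1,\dots,r$. Every block with $j<l$ occurs at least once. Since $\sum_{k=1}^r k(r+1-k)=\binom{r+2}3$, inequality (2.6) gives (b). $\Box$

## 3 Instability and the signature

From now on a *holomorphic subbundle* of a flat bundle $(V,D)$ always means one preserved by $D^{0,1}$. Recall that the *semisimplification* $V^{ss}$ is the direct sum of the quotients in a Jordan–Hölder filtration of $V$ by flat subbundles.

**Theorem 3.1.** *Let $V$ be a flat Hermitian bundle of signature $(p,q)$ on $X$. Every holomorphic subbundle $F\subset V$ satisfies*
$$
\deg F\ \leq\ 4\binom{2q+2}{3}(g-1)=\frac83\,q(q+1)(2q+1)(g-1).
$$

**Proof.** We first reduce to the semisimple case. The graded sheaf of $F$ for a Jordan–Hölder filtration is a subsheaf of $V^{ss}$ of the same degree as $F$, and saturation does not decrease the degree.

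Moreover $V^{ss}$ again has a parallel form of signature $(p,q)$. To see this, argue by induction on the rank, and let $W\subset V$ be an irreducible flat subbundle, of rank $w$. Then $W\cap W^\perp$ is $0$ or $W$. In the first case $V=W\oplus W^\perp$. In the second case
$$
V^{ss}=(W\oplus V/W^\perp)\oplus(W^\perp/W)^{ss}.
$$
The pairing between $W$ and $V/W^\perp$ gives the first summand a form of signature $(w,w)$, while $W^\perp/W$ has signature $(p-w,q-w)$.

So assume that $V$ is semisimple. The Zariski closure of the monodromy in $U(p,q)$ is then reductive. By Corlette's theorem [C] there is an equivariant harmonic map from the universal cover of $X$ to $U(p,q)/(U(p)\times U(q))$.

Such a map is a smooth orthogonal decomposition $V=V_+\oplus V_-$ into a positive and a negative subbundle. Changing the sign of the form on $V_-$ gives a harmonic metric, and the corresponding $\Phi$ interchanges $V_+$ and $V_-$ (see [BGG]). Thus ${\rm rank}\,\Phi\leq2q$, and it remains to prove the next lemma.

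**Lemma 3.2.** *Let $(V,D)$ have a harmonic metric for which $\Phi$ has generic rank $r$. Then every holomorphic subbundle $F$ satisfies*
$$
\deg F\leq4\binom{r+2}3(g-1).
$$

**Proof.** We work on the covering $Y$ of Theorem 2.2, with the unitary connection
$$
\nabla'=\nabla_0+\bar\lambda-\lambda .
$$
On $G_k$ it differs from $\nabla_0$ by the *closed* scalar form $\bar\lambda_k-\lambda_k$. Hence $R_{\nabla'}=R_{\nabla_0}$, however large the $\lambda_k$ are.

Write locally $b=B\,d\bar z$ and $\phi=C\,dz$. The block diagonal part of (2.1) is
$$
R_{\nabla_0}=(B^*B+C^*C-BB^*-CC^*)_{\rm diag}\ dz\wedge d\bar z .
$$
The block diagonal part of a positive semidefinite matrix is positive semidefinite and has the same trace. If $\Pi$ is the orthogonal projection onto $\varpi^*F$, it follows that
$$
\int_Y i\,{\rm tr}(\Pi R_{\nabla'})\leq\|b\|^2+\|\phi\|^2. \tag{3.3}
$$

Next, $D^{0,1}=\nabla'^{\,0,1}+b+\phi^*$, and $D^{0,1}$ preserves $\varpi^*F$. In the notation of Lemma 2.3 we therefore have
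$$
\sigma^{0,1}=-(1-\Pi)(b+\phi^*)\Pi .
$$
As $b$ is strictly upper triangular and $\phi^*$ strictly lower triangular, they are orthogonal. Thus
$$
\|\sigma^{0,1}\|^2\leq\|b\|^2+\|\phi\|^2. \tag{3.4}
$$

Lemma 2.3, together with (3.3) and (3.4), gives
$$
2\pi N\deg F\leq2\left(\|b\|^2+\|\phi\|^2\right).
$$
Theorem 2.2(b) now yields the lemma, and with it Theorem 3.1. $\Box$

**Remark 3.5.** The $2q$-th symmetric power of a uniformising representation in $SL_2(\mathbb R)$ preserves a form of signature $(q+1,q)$. The associated bundle has a holomorphic filtration with successive quotients $K^q,K^{q-1},\dots,K^{-q}$. So it has a line subbundle of degree $q(2g-2)$ and a subbundle of degree $q(q+1)(g-1)$. Adding a unitary flat bundle gives such examples for every $p>q$.

**Remark 3.6.** For an arbitrary flat bundle of rank $n$, consecutive Harder–Narasimhan slopes differ by at most $2g-2$. This gives $\deg F\leq n^2(g-1)/4$; see [W]. Eskin, Kontsevich, Möller and Zorich [EKMZ] bound $\deg F$ by Lyapunov exponents, which depend on the representation.

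Two other inequalities are close in spirit to Theorem 3.1. The Milnor–Wood inequality [DT] bounds the degrees of $V_\pm$ in terms of $\min(p,q)$, but these subbundles are in general not holomorphic. The Arakelov inequalities [JZ] bound the degrees of Hodge bundles, and apply when $V$ underlies a variation of Hodge structure.

The splitting of a Higgs field into a diagonal and a strictly triangular part is familiar from Simpson's main estimate [S].

## 4 Relation with projective structures

A projective structure on $X$ has a monodromy representation in $PGL_2(\mathbb C)$. The associated flat bundle of Lie algebras, which we call its *adjoint bundle*, has rank three and contains $K$ as a holomorphic subbundle.

The projective structure is *real* if its monodromy is conjugate into $PGL_2(\mathbb R)=SO(2,1)$; see [F], [G]. The adjoint bundle is then a flat Hermitian bundle of signature $(2,1)$. The uniformisation of $X$ is one example.

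**Theorem 4.1.** *Let $V$ be a flat Hermitian bundle of signature $(p,1)$ on $X$, and let $L\subset V$ be a holomorphic line subbundle. Then*
$$
\deg L\leq2g-2 .
$$
*Equality holds if and only if*
$$
V\cong(W_0\otimes U)\oplus U',\qquad L=K\otimes U,
$$
*where $W_0$ is the adjoint bundle of a real projective structure, $U$ is a unitary flat line bundle, and $U'$ is a unitary flat bundle.*

If the form is negative on $L$ everywhere, then $L$ gives an equivariant holomorphic map to the ball, and its degree is bounded by the Schwarz lemma. The difficulty is that the form may change sign on $L$ and on its osculating bundles.

We begin with some notation, valid for any flat bundle. Let $z$ be a local coordinate and $f$ a local holomorphic generator of $L$, viewed as a vector valued function by means of a flat frame. We write $\partial=\partial/\partial z$ and $\Delta=\partial\bar\partial$.

Suppose that a function $\psi$ is attached to each pair $(f,z)$. We say that $\psi$ has *weight* $(a,c)$ if passing to $(hf,w)$ adds
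$$
a\log|h|^2+c\log|dz/dw|^2
$$
to it, up to a constant. Then $i\,\Delta\psi\,dz\wedge d\bar z$ is globally defined, and its integral is $-2\pi\deg(L^a\otimes K^{-c})$. So if $\psi$ is subharmonic and not identically $-\infty$, then
$$
a\deg L\leq c\,(2g-2),\quad\text{with equality only if $\psi$ is harmonic.} \tag{4.2}
$$

Let $W$ be the smallest flat subbundle containing $L$, and let $n$ be its rank. The Wronskian $f\wedge f'\wedge\cdots\wedge f^{(n-1)}$ defines a nonzero map $L^n\otimes K^{-\binom n2}\to\det W$. Hence
$$
\deg L\leq(n-1)(g-1), \tag{4.3}
$$
with equality exactly when the Wronskian has no zero.

The main step is the following.

**Proposition 4.4.** *If $W$ is a flat Hermitian bundle of signature $(n-1,1)$ and $n\geq4$, then $\deg L<2g-2$.*

We shall construct a subharmonic function of weight $(6,6)$. For $k\geq 1$ consider the determinants of the jets of the kernel $\langle f(z),f(w)\rangle$ along the diagonal,
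$$
\tau_k=\det\left(\langle f^{(i)},f^{(j)}\rangle\right)_{0\leq i,j<k},
$$
and put $\tau_0=1$, $\tau_{-1}=0$. These are real analytic and real valued, and $\tau_k=0$ for $k>n$. The function $-\tau_n$ is the squared modulus of the Wronskian.

None of $\tau_1,\dots,\tau_n$ vanishes identically. Indeed, for general $w$ the functions $\langle f(z),f^{(j)}(w)\rangle$ of $z$, with $0\leq j<k$, are linearly independent. Their Wronskian is thus a nonzero function, holomorphic in $z$ and antiholomorphic in $w$. Its restriction to the diagonal, which is $\tau_k$, is then nonzero. The function $\log|\tau_k|$ has weight $\left(k,\binom k2\right)$.

Jacobi's identity for minors gives the classical Toda equations
$$
\tau_k\,\Delta\tau_k-|\partial\tau_k|^2=\tau_{k-1}\tau_{k+1}. \tag{4.5}
$$
Away from the zeros of $\tau_1,\dots,\tau_n$ they say that
$$
\Delta\log|\tau_k|=\gamma_k,\qquad\text{where }\ \gamma_k=\frac{\tau_{k-1}\tau_{k+1}}{\tau_k^2}\quad(0\leq k\leq n).
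$$
In particular $\gamma_0=\gamma_n=0$.

The form has just one negative square. The complement of these zeros is therefore the disjoint union of the open sets
$$
X_j=\{\tau_1,\dots,\tau_{j-1}>0,\ \ \tau_j,\dots,\tau_n<0\},\qquad1\leq j\leq n .
$$
On $X_j$, for $1\leq k\leq n-1$, the function $\gamma_k$ is negative if $k\in\{j-1,j\}$ and positive otherwise.

Put $\psi_1=\log\tau_3^2$, and for $2\leq j\leq n$ put
$$
\begin{aligned}
Z_j&=\left(\tau_{j-3}\tau_j^2-\tau_{j-2}^2\tau_{j+1}\right)^2-\tau_{j-2}^3\tau_{j-1}^2\tau_{j+2},\\
\psi_j&=2^{2-j}\log Z_j+3\sum_{k=1}^{j-3}2^{-k}\log\tau_k .
\end{aligned} \tag{4.6}
$$
Let $\psi$ be the function equal to $\psi_j$ on $X_j$. It is defined almost everywhere and is locally bounded above.

**Lemma 4.7.** *On $X_j$ the function $\psi_j$ is smooth and subharmonic, and it is not harmonic on any nonempty open subset.*

**Proof.** On $X_1$ we have $\Delta\psi_1=2\gamma_3>0$. On $X_n$ we have $Z_n=\tau_{n-3}^2\tau_n^4$, so $\Delta\psi_n$ is a positive combination of $\gamma_1,\dots,\gamma_{n-3}$. These are all positive there.

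Let $2\leq j\leq n-1$, and set
$$
P=\gamma_{j-2},\quad A=-\gamma_{j-1},\quad B=-\gamma_j,\quad R=\gamma_{j+1}.
$$
Then $A,B>0$ and $P,R\geq0$ on $X_j$. Define
$$
u=\frac RA=-\frac{\tau_{j-1}^2\tau_{j+2}}{\tau_{j-2}\tau_{j+1}^2},\qquad
v=\frac PB=-\frac{\tau_{j-3}\tau_j^2}{\tau_{j-2}^2\tau_{j+1}},\qquad
T=(1+v)^2+u .
$$
With this notation $Z_j=\tau_{j-2}^4\tau_{j+1}^2\,T>0$.

If $j=2$ then $v=P=0$, and if $j=n-1$ then $u=R=0$. The terms involving $\log v$, respectively $\log u$, are then to be omitted below. In all other cases $u$ and $v$ are positive. Since $n\geq4$, at least one of them is positive.

From the displayed expressions,
$$
\begin{aligned}
\Delta\log u&=\gamma_{j+2}-2A-2R-P\ \geq\ -2A(1+u)-P,\\
\Delta\log v&=\gamma_{j-3}-2B-2P-R\ \geq\ -2B(1+v)-R .
\end{aligned} \tag{4.8}
$$
As a function of $\log u$ and $\log v$, the expression $\log T=\log(1+2v+v^2+u)$ has positive definite Hessian. Consequently
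$$
T\,\Delta\log T\ \geq\ u\,\Delta\log u+2v(1+v)\,\Delta\log v . \tag{4.9}
$$
The sum in (4.6) has nonnegative Laplacian. Using $uA=R$ and $vB=P$, we find
$$
\begin{aligned}
2^{j-2}\,T\,\Delta\psi_j\ &\geq\ T(4P+2R)-2R(1+u)-uP-4P(1+v)^2-2v(1+v)R\\
&=\ 3uP+2vR\ \geq\ 0 .
\end{aligned}
$$

Suppose that $\Delta\psi_j=0$ on an open set. Equality in (4.9) forces $u$ and $v$ to be locally constant. On the other hand, equality in (4.8) shows that the logarithm of whichever of them is positive has strictly negative Laplacian. This is a contradiction. $\Box$

**Lemma 4.10.** *The function $\psi$ has weight $(6,6)$, and it agrees almost everywhere with a subharmonic function.*

**Proof.** Regard the $\tau_k$ with $1\leq k\leq n$, for the moment, as independent variables. Both $\psi_j$ and $\psi_{j+1}$ depend on $\tau_j$ only through $\tau_j^2$. We claim that they coincide when $\tau_j=0$.

For $j=1$ this holds because $\psi_2=\log(\tau_3^2-\tau_1^2\tau_4)$. For $2\leq j\leq n-1$, put
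$$
M=\tau_{j-2}\tau_{j+1}^2-\tau_{j-1}^2\tau_{j+2}.
$$
This is positive when the $\tau_k$ with $k\neq j$ have the signs which they have on $X_j$. At $\tau_j=0$ we get $Z_j=\tau_{j-2}^3M$ and $Z_{j+1}=M^2$. Hence
$$
\psi_j=\psi_{j+1}=2^{2-j}\log M+3\sum_{k=1}^{j-2}2^{-k}\log\tau_k\qquad(\tau_j=0), \tag{4.11}
$$
which proves the claim.

Each $Z_j$ is homogeneous when $\tau_k$ is given degree $k$, and also when it is given degree $\binom k2$. So each $\psi_j$ has a weight. By the claim these weights are all equal to that of $\psi_1$, which is $(6,6)$.

Subharmonicity is a local question. Consider a disc on which the Wronskian has no zero, and suppose first that at most one of $\tau_1,\dots,\tau_{n-1}$ vanishes at each point. By (4.5), the set $\{\tau_j=0\}$ is then a smooth curve, with $X_j$ on one side and $X_{j+1}$ on the other. Near this curve $\psi_j$ and $\psi_{j+1}$ are smooth, and their difference is $O(\tau_j^2)$. Thus $\psi$ is of class $C^{1,1}$, and it is subharmonic by Lemma 4.7.

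The general case follows by approximation. Let $F_k$ be the span of $f,\dots,f^{(k-1)}$. Then $\tau_k=0$ means that the form on $F_k$ is degenerate, in which case it is positive semidefinite with a null line. If $F_k$ and $F_l$ are degenerate and $k<l$, then $F_{k+1}$ is degenerate too.

The flags with $F_k$ and $F_{k+1}$ both degenerate form a submanifold of real codimension three in the flag variety. Indeed, degeneracy of $F_{k+1}$ is one real condition, and it is one complex condition that $F_k$ contain its null line. The group $GL_n(\mathbb C)$ acts transitively on flags. By Sard's theorem, for almost every $a\in GL_n(\mathbb C)$ the osculating flags of the curve $af$ avoid these submanifolds. The function $\psi^a$ constructed from $af$ is then subharmonic on the disc.

Let $a$ tend to the identity through such elements. The functions $\psi^a$ are locally uniformly bounded above, and they converge to $\psi$ at every point of $\bigcup X_j$. By the compactness theorem for subharmonic functions, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function, necessarily equal to $\psi$ almost everywhere.

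Finally, this function extends subharmonically across the isolated zeros of the Wronskian, since it is bounded above near them. $\Box$

*Proof of Proposition 4.4.* By Lemmas 4.7 and 4.10 we may apply (4.2) to $\psi$, and the inequality is strict. Thus $6\deg L<6(2g-2)$. $\Box$

*Proof of Theorem 4.1.* Suppose that the form is positive semidefinite on $W$. Its radical is flat of rank at most one, and the quotient is unitary, so $\deg L\leq0$.

Otherwise $W$ has signature $(n-1,1)$, and $V=W\oplus W^\perp$ with $W^\perp$ unitary. The inequality follows from (4.3) if $n\leq3$, and from Proposition 4.4 if $n\geq4$.

Now assume $\deg L=2g-2$. Then $n=3$ and the Wronskian has no zero. Give $U=L\otimes K^{-1}$ its unitary flat structure, and put $W_0=W\otimes U^{-1}$, which contains $K$. The unitary flat line bundle $\det W_0$ is holomorphically trivial, by the Wronskian, and hence trivial as a flat bundle.

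Let $f$ be the image of $dz$ in $W_0$. Its Wronskian is constant, so its components span the kernel of a differential operator
$$
\mathcal D=\partial^3+2Q\,\partial+Q'+C\ :\ K^{-1}\longrightarrow K^2 .
$$
The transpose $\mathcal D^t$ also maps $K^{-1}$ to $K^2$, and $\mathcal D+\mathcal D^t=2C$.

The function $\tau_1=\langle f,f\rangle$ defines a real section of $K^{-1}\otimes\bar K^{-1}$ which is killed by $\mathcal D$ and by $\bar{\mathcal D}$. Holomorphic and antiholomorphic differential operators commute. Integration by parts therefore gives
$$
4\int_X|C|^2\tau_1^2=\int_X(\mathcal D^t\tau_1)(\bar{\mathcal D}^t\tau_1)=\int_X\tau_1\,\mathcal D^t\bar{\mathcal D}\tau_1=0 .
$$
So $C=0$, and $\mathcal D$ is the symmetric square of $\partial^2+Q/2$. This means that $W_0$ is the adjoint bundle of a projective structure.

It remains to see that the structure is real. Its monodromy is nonelementary [GKM], so $W_0$ is irreducible. Let $(\ ,\ )$ be its invariant symmetric bilinear form, and define a parallel antilinear map $J$ by $\langle x,y\rangle=(x,Jy)$. Then $J^2$ is a real scalar, and it is positive because the rank is odd. After rescaling, $J^2=1$. On the fixed vectors of $J$ the two forms agree and are real, of signature $(2,1)$. Hence the monodromy lies in $SO(2,1)$.

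The converse is immediate. $\Box$

**Remark 4.12.** The integration by parts used for $C$ is a variant of the positivity argument of Faltings [F], which Dimakis and Wentworth [DW] have extended to real $SL_n$-opers.

## 5 Real forms and the monodromy of opers

Let $G$ be a complex simple group. *Opers* [BD] are the flat $G$-bundles which generalise projective structures. We recall the properties that we need.

An oper pulls back to an oper under an unramified covering, and it lifts to the simply connected form of $G$. The flat bundle associated with a representation of that group has a holomorphic filtration by weights, beginning with the highest. A weight $\nu$ contributes a line bundle of degree $\langle\nu,\rho^\vee\rangle(2g-2)$, where $\rho^\vee$ is half the sum of the positive coroots.

An oper is *real* if its monodromy representation is isomorphic to its complex conjugate. In the analytic Langlands correspondence, real opers are expected to label the spectrum of the Hecke operators. Their monodromy lies in a real form of $G$, and Etingof, Frenkel and Kazhdan conjecture that this form is split ([EFK1], Section 1.3). They note that this holds for $SL_2$ and $PGL_2$ by [F], [G], [GKM]. They also prove it for curves with marked points, using the regular unipotent monodromy around such a point. No element of that kind is given on a closed surface.

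**Theorem 5.1.** *Suppose that the monodromy of a $G$-oper on $X$ lies in a real form of $G$ with Lie algebra $\mathfrak g_{\mathbb R}$.*

*(a) If $G$ has type $D_n$ with $n\geq5$, then $\mathfrak g_{\mathbb R}\cong\mathfrak{so}(2n-q,q)$, where $q\leq n$ and*
$$
8\,q(q+1)(2q+1)\ \geq\ 3\,n(n-1).
$$

*(b) If $G$ has type $E_7$, then $\mathfrak g_{\mathbb R}$ is either split or isomorphic to $\mathfrak e_{7(-25)}$.*

Besides Theorem 3.1, the proof uses a version for flat bundles of the quaternionic Plücker inequality of Ferus, Leschke, Pedit and Pinkall [FLPP]. We include the argument because we need the case of equality.

**Lemma 5.2.** *Let $V$ be a flat bundle of rank $2k$ with a parallel antilinear map $J$ such that $J^2=-1$. Every holomorphic line subbundle $L$ satisfies $\deg L\leq(k-1)(g-1)$. If equality holds, then $V=W\oplus JW$ for a flat subbundle $W$.*

**Proof.** Take $f$ and $W$ as in Section 4. Replacing $V$ by $W+JW$ can only lower $k$, so we may assume that $V=W+JW$. Then $W$ has corank at most $k$.

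Choose locally a parallel volume form which $J$ takes to its complex conjugate, and set
$$
[x,y]={\rm vol}\left(f\wedge Jf\wedge\cdots\wedge f^{(k-2)}\wedge Jf^{(k-2)}\wedge x\wedge y\right).
$$
Then $[Jx,Jy]=\overline{[x,y]}$. Put $e=f^{(k-1)}$. The function $\delta=[e,Je]$ is real, and
$$
\partial\delta=[e',Je],\qquad\bar\partial\delta=[e,Je'],\qquad\Delta\delta=[e',Je'] .
$$
The Plücker relation for $[\ ,\ ]$ gives
$$
\delta\,\Delta\delta-|\partial\delta|^2=[e,e']\,[Je,Je']=\big|[e,e']\big|^2. \tag{5.3}
$$
Thus $\log|\delta|$ is subharmonic where it is finite, and hence everywhere. Its weight is $\left(k,\binom k2\right)$.

Let $m$ satisfy ${\rm corank}\,W\leq m\leq k$. For general $w$ the vectors $Jf(w),\dots,Jf^{(m-1)}(w)$ are independent, and together with $W$ they span $V$. The curve $f$ therefore spans the quotient of $V$ by these vectors, so its Wronskian in that quotient is not identically zero. Restricting to the diagonal, we conclude that
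$$
f\wedge\cdots\wedge f^{(2k-m-1)}\wedge Jf\wedge\cdots\wedge Jf^{(m-1)}\not\equiv0 .
$$

For $m=k$ this says that $\delta\not\equiv0$, and (4.2) gives the inequality. If $W\cap JW\neq0$ we may also take $m=k-1$. Then $[e,e']\not\equiv0$, and by (5.3) the inequality is strict. $\Box$

*Proof of Theorem 5.1.* Lift the oper to the simply connected group. The lifted monodromy differs from its conjugate by a character with values in the finite centre. After passing to a finite unramified covering of $X$, we may therefore assume that it lies in the corresponding real form.

(a) Let $V$ be the flat bundle of rank $2n$ given by the vector representation. Its first weight line has degree $(n-1)(2g-2)$. If $\mathfrak g_{\mathbb R}=\mathfrak{so}^*(2n)$, this representation is quaternionic, and Lemma 5.2 bounds that degree by $(n-1)(g-1)$. This is impossible.

So $\mathfrak g_{\mathbb R}=\mathfrak{so}(2n-q,q)$, and $V$ is a flat Hermitian bundle of signature $(2n-q,q)$. The first $n-1$ weights give a subbundle of degree $n(n-1)(g-1)$. Theorem 3.1 gives the stated inequality.

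(b) Let $V$ come from the representation of dimension $56$. Its first weight line has degree $27(g-1)$. For the compact form and for $\mathfrak e_{7(-5)}$ this representation is quaternionic. We are then in the case of equality in Lemma 5.2, with $k=28$. Hence $V=W\oplus JW$ has an even number of irreducible constituents.

On the other hand, the Zariski closure of the monodromy of an oper in the adjoint group is a connected simple subgroup containing a principal $PGL_2$ ([EFK2], Section 3). In $E_7$ the principal $\mathfrak{sl}_2$ is a maximal subalgebra [Dy]. So $V$ is either irreducible or has three constituents, of ranks $28$, $18$ and $10$. This contradiction excludes both forms. $\Box$

Remark 3.5 and Theorem 4.1 suggest that a line subbundle of a flat Hermitian bundle of signature $(p,q)$ always has degree at most $q(2g-2)$. In type $D_n$ this would give $q\geq n-1$, so that the real form would be quasi-split. Since the form attached to a real oper is inner to the split one [EFK1], the conjecture would follow in that type. We have proved this inequality only for $q\leq1$.
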